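\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}

\begin{document}
\title{A short proof of the Desai--Fisher asymptotics \\ for a population model with selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-.4in}
\begin{abstract}
In a Moran population of size $N$, beneficial mutations arrive at rate $\mu_N$ per individual, and each adds $s_N$ to the fitness of its carrier. Schweinsberg (2017) confirmed predictions of Desai and Fisher for this model by finding the lead of the fittest individual, the speed of evolution, and the shape of the fitness distribution. We give a short, self-contained proof of his three theorems. Convolving the sizes of the fitness classes with Poisson weights removes the flow of mutants between classes and yields nonnegative martingales. Elementary martingale inequalities then provide one event of high probability, on which the rest of the argument is deterministic. For the lead and the speed, the proof also covers faster mutation rates than were previously allowed.
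\end{abstract}

\section{Introduction}

We study a population of $N$ individuals, none of which carries a mutation at time zero. Mutations occur independently at rate $\mu = \mu_N$ per individual, and the \emph{type} of an individual is the number of mutations it carries. Write $X_j(t)$ for the number of individuals of type $j$ at time $t$, and
$$M(t) = \frac{1}{N} \sum_{j \geq 0} j X_j(t)$$
for the mean type. Given a selection parameter $s = s_N$, type $j$ has fitness $\max\{0, 1 + s(j - M(t))\}$. Individuals die independently at rate one. At each death the vacancy is filled by a copy of a member of the population, sampled with probability proportional to fitness.

Three questions about this model concern us: how fast $M(t)$ increases, how far the fittest individual is ahead of the mean, and how the types are distributed around the mean. They were answered by Schweinsberg \cite{schI}. Our purpose is to obtain the same answers by a much shorter argument.

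\subsection{Previous work}

The behavior of the model depends strongly on the mutation rate. For very rare mutations, fixations occur approximately at the times of a Poisson process; see Udomchatpitak and Schweinsberg \cite{us24}. Durrett and Mayberry \cite{dm11} took $s$ constant and $\mu$ a negative power of $N$. A bounded number of types then coexist, and the logarithms of their sizes converge to piecewise linear functions. This logarithmic description was developed for other models by Champagnat, M\'el\'eard, and Tran \cite{cmt21}. For constant $s$ and $\mu$, bounds on the speed in a closely related model are due to Yu, Etheridge, and Cuthbertson \cite{yec10} and to Kelly \cite{kelly}.

In the regime considered here, the number of coexisting types tends to infinity. Desai and Fisher \cite{df07} predicted that the lead of the fittest individual and the speed of evolution are approximately
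$$\frac{2 \log(Ns)}{\log(s/\mu)} \qquad \mbox{and} \qquad \frac{2s \log(Ns)}{[\log(s/\mu)]^2}.$$
Related nonrigorous calculations appear in \cite{rbw08, fisher13}. Schweinsberg \cite{schI} proved these predictions, described the approach to equilibrium, and showed that the fitness distribution has Gaussian-like tails. His proof treats an initial period separately, splits each later type into early and late mutants, compares the early ones with branching processes, and establishes four mutually dependent propositions simultaneously. We know of no other proof. The later papers \cite{schII, ged} build on this one, and they use finer estimates from it which we neither need nor reprove.

Several of our ingredients come from earlier work. The picture of successive types taking over is that of \cite{df07}. The limit functions and their connection with renewal theory are from \cite{schI}. Discounting a class size by its integrated growth rate is done in \cite{dm11, schI}, and using an eigenvector to form a martingale is standard for multitype branching processes \cite[Chapter V]{athney}. Poisson weights are familiar from Muller's ratchet, where they appear in the equilibrium \cite{haigh}, in the solution of the deterministic equations \cite{epw09}, and in the eigenvectors of the linearized dynamics \cite{ns12}. We also use R.~A.~Fisher's observation that selection increases the mean fitness at a rate given by the variance. Our contribution is to run the whole argument on Poisson-weighted class sizes, for which the initial period and the early mutants need no separate treatment.

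\subsection{Assumptions on the parameters}

As in \cite{schI}, we take $0 < \mu < s$ and $s \rightarrow 0$. All limits are as $N \rightarrow \infty$ unless indicated otherwise. Put
$$\rho = \frac{\mu}{s}, \qquad L = \log \frac{s}{\mu}, \qquad a = \frac{L}{s}, \qquad k = \frac{\log N}{L}.$$
The quantities $a$ and $k$ are called $a_N$ and $k_N$ in \cite{schI}, where the hypotheses are
$$\mbox{{\bf A1}: } \ \frac{k}{\log(1/s)} \rightarrow \infty, \qquad \quad \mbox{{\bf A2}: } \ \frac{k \log k}{L} \rightarrow 0, \qquad \quad \mbox{{\bf A3}: } \ sk \rightarrow 0.$$
(Since A1 and A3 give $s \log(1/s) \rightarrow 0$, the requirement $s \rightarrow 0$ only rules out values of $s$ approaching one.) We shall use the condition
$$\mbox{{\bf B}: } \ k \rightarrow \infty \quad \mbox{and} \quad \frac{\log(1/s)}{L} \rightarrow 0.$$
Under A1 we have $k \rightarrow \infty$ and $\log(1/s) = o(k)$, and then A2 gives $k = o(L)$. Hence A1 and A2 imply B, and \emph{all three theorems below hold under A1--A3}.

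For example, let $s = 1/\log N$ and $\mu = \exp(-(\log N)^b)$. Then B and A3 hold for every $b \in (0,1)$, whereas A2 requires $b > 1/2$.

\subsection{Main results}

Let $Q(t) = \max\{j: X_j(t) > 0\} - M(t)$ be the lead of the fittest individual. Its scaling limit is the solution of
\begin{equation}\label{qdef}
q(t) = e^t \quad (0 \leq t < 1), \qquad \quad q(t) = \int_{t-1}^t q(u) \, du \quad (t \geq 1).
\end{equation}

\begin{Theo}\label{Qthm}
Equation \eqref{qdef} has exactly one bounded solution, and $q(t) \rightarrow 2$ as $t \rightarrow \infty$. If B and A3 hold, then for every compact $S \subset (0,1) \cup (1, \infty)$,
$$\sup_{t \in S} \bigg| \frac{Q(at)}{k} - q(t) \bigg| \rightarrow 0 \quad \mbox{in probability.}$$
\end{Theo}

The second theorem gives the speed of evolution. Set $m(t) = 0$ for $0 \leq t < 1$, and $m(t) = 1 + \int_0^{t-1} q(u) \, du$ for $t \geq 1$.

\begin{Theo}\label{Mthm}
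If B and A3 hold, then for every compact $S \subset [0,1) \cup (1, \infty)$,
$$\sup_{t \in S} \bigg| \frac{M(at)}{k} - m(t) \bigg| \rightarrow 0 \quad \mbox{in probability.}$$
\end{Theo}

Since $m(t)/t \rightarrow 2$, the long-run speed is about $2k/a = 2s \log N/[\log(s/\mu)]^2$.

The third theorem concerns the shape of the distribution. Let $\tau_0 = 0$, and for $j \geq 1$ let $\tau_j = \inf\{t: X_{j-1}(t) \geq s/\mu\}$. Put $\gamma_j = \tau_j + a$, and for $t > 1$ put $j(t) = \max\{j: \gamma_j \leq at\}$. When $\gamma_{j(t)+1}$ is finite, define $d(t) \in [-1/2, 1/2)$ by
$$at = \big(\tfrac12 - d(t)\big) \gamma_{j(t)} + \big(\tfrac12 + d(t)\big) \gamma_{j(t)+1},$$
and otherwise let $d(t) = 0$.

\begin{Theo}\label{gaussthm}
Suppose B, A2, and A3 hold. Let $\eta > 0$ and $t \in (1,2) \cup (2, \infty)$, and put
$$\theta = \theta(\eta, t) = \tfrac{1}{24} \min\{1, \ \eta, \ t-1, \ |t-2|\}.$$
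With probability tending to one, every integer $\ell$ with $|\ell| \leq \theta k$ satisfies
\begin{equation}\label{gauss}
\bigg| \log \frac{X_{j(t)+\ell}(at)}{X_{j(t)}(at)} + \frac{L^2 (\ell^2 - 2 \ell d(t))}{2 q(t-1) \log N} \bigg| \leq \frac{\eta \ell^2 L^2}{\log N}.
\end{equation}
Moreover, $\inf_{t \geq t_0} \theta(\eta, t) > 0$ for each $\eta > 0$ and $t_0 > 2$.
\end{Theo}

Under A1--A3, these are Theorems 1.1, 1.2, and 1.4 of \cite{schI}. Section 2.3 of \cite{schI} conjectures that A2 can be relaxed to $k/L \rightarrow 0$, and asks what happens when even this fails. Theorems \ref{Qthm} and \ref{Mthm} confirm the conjecture for the lead and the speed, and show that their limits persist beyond that range. For Theorem \ref{gaussthm} we retain A2.

\subsection{Notation}

The following objects are defined in section \ref{strucsec} and are listed here for reference.

\medskip
\begin{tabular}{ll}
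$T$, $J$ & time horizon, and a bound on the types that appear \\
$\delta$, $\kappa$ & the small quantities $3 (\log a)/L$ and $(\log k)/L$ \\
$V_j$, $v_j$ & weighted size of class $j$, and its height $(\log V_j)/L$ \\
$g_j$, $w_j$ & growth rate $j - M - \rho$, and the predicted height \\
$\sigma_j$, $\alpha_j$ & times at which $v_j$ reaches $2\delta$ and $v_{j-1}$ reaches $1 - \delta$ \\
$n(t)$, $f(t)$ & largest $j$ with $\sigma_j \leq t$, and the limit of $n(t)/k$
\end{tabular}

\section{Heuristics}

This section is informal, and the proofs do not depend on it. Measure time in units of $a$, and say that a class of $e^{Lx}$ individuals has height $x$. The whole population has height $k$. In the picture of \cite{df07, schI}, class $j$ starts from height zero at the time $\sigma_j$ when class $j-1$ reaches height one, and afterwards it moves with slope $j - M$. Whatever $M$ does, the height of class $j$ minus that of class $j-1$ is therefore $t - 1 - \sigma_j$.

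Thus each class overtakes its predecessor one time unit after it starts. If $n(t)$ is the newest class at time $t$, then $M(t) \approx n(t-1)$. The newest class climbs with slope $n - M$ and must climb one unit to start the next, so $n'(t) \approx n(t) - n(t-1)$. About $k$ classes appear almost at once. This delay equation gives Theorems \ref{Qthm} and \ref{Mthm}, and adding up the height differences gives the parabola in Theorem \ref{gaussthm}.

Two observations make the picture easy to justify. First, although $X_j$ is fed by mutations from class $j-1$, the sum $V_j = X_j + \rho X_{j-1} + \rho^2 X_{j-2}/2! + \cdots$ has drift exactly proportional to itself. It already counts the mutants that lower classes are expected to contribute. In particular $V_j(0) = N \rho^j/j!$, so about $k$ of these sums are large from the beginning.

Second, a fixed power of $a$ is negligible on the scale of heights. A class with more than $a^3$ members has negligible fluctuations, and a class with fewer than $a^{-3} s/\mu$ members produces no mutants. These crude thresholds locate the start of each class well enough that we never have to follow individual families.

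\section{Structure of the proofs}\label{strucsec}

From now on we assume B and A3, fix $T > 1$, and take $N$ sufficiently large. Assumption A2 enters only in section \ref{gausssec}. Let
$$J = \lceil 2 e^T k \rceil, \qquad \delta = \frac{3 \log a}{L}, \qquad \kappa = \frac{\log k}{L}.$$
By B we have $L \rightarrow \infty$ and $\log a = \log L + \log(1/s) = o(L)$. Together with A3, this gives the following relations, which we use without further comment:
$$k \leq J \leq \frac{1}{2s} \leq a, \qquad \rho = o(1/L), \qquad 1/L = o(\kappa), \qquad 3 \kappa \leq \delta \rightarrow 0.$$
Terms written $O(\cdot)$ or $o(\cdot)$ have deterministic bounds, which may depend on $T$ but are uniform over the types and times under discussion.

We make two changes to the process. First, \emph{time is measured in units of $a$}. Thus $X_j(t)$, $M(t)$, $Q(t)$, and $\tau_j$ now denote the former $X_j(at)$, $M(at)$, $Q(at)$, and $\tau_j/a$. Second, individuals of type $J$ are not allowed to mutate. The result is a finite Markov chain in which all fitnesses lie in $[1/2, 3/2]$. It can be coupled to agree with the original process until type $J$ appears, and we shall see that with probability tending to one this does not happen by time $T$.

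\subsection{The weighted class sizes}

For $0 \leq j < J$, define
$$V_j(t) = \sum_{i=0}^j \frac{\rho^{j-i}}{(j-i)!} X_i(t), \qquad v_j(t) = \frac{\log V_j(t)}{L}, \qquad g_j(t) = j - M(t) - \rho,$$
with $\log 0 = -\infty$. The weights lie in $[0,1]$, so $X_j \leq V_j \leq N$ and the jumps of $V_j$ have size at most one. The coefficient of $X_i$ in $\rho V_{j-1}$ is $j - i$ times its coefficient in $V_j$. Hence, for $j \geq 1$,
\begin{equation}\label{basic}
V_j - X_j \leq \rho V_{j-1} \leq j V_j.
\end{equation}
Introduce the stopping times
$$\sigma_j = \inf\{t: v_j(t) \geq 2 \delta\} \quad (0 \leq j < J), \qquad \alpha_j = \inf\{t: v_{j-1}(t) \geq 1 - \delta\} \quad (1 \leq j \leq J).$$
Clearly $\sigma_0 = 0$ and $\sigma_{j-1} \leq \alpha_j$. Height $2\delta$ corresponds to size $a^6$, so the bound on the jumps gives
\begin{equation}\label{over}
v_j(t) \leq 3 \delta \quad \mbox{for } t \leq \sigma_j, \quad \mbox{provided } \sigma_j > 0.
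\end{equation}
For $t \geq \sigma_j$, the predicted height of class $j$ is
$$w_j(t) = v_j(\sigma_j) + \int_{\sigma_j}^t g_j(u) \, du.$$
The next proposition contains all of the probability in the paper.

\begin{Prop}\label{probprop}
There is an event $A$, with $P(A) \rightarrow 1$, on which the following hold.
\begin{enumerate}
\item For $1 \leq j \leq J$, no individual of type $j$ or higher is present at any time $t \leq \alpha_j \wedge T$.
\item For $0 \leq j < J$ and $\sigma_j \leq t \leq T$, we have $v_j(t) \leq w_j(t) + 2 \kappa$. For $1 \leq j < J$ and $\alpha_j \leq t \leq T$, we have $v_j(t) \leq v_j(\alpha_j) + \int_{\alpha_j}^t g_j(u) \, du + 2 \kappa$.
\item For $0 \leq j < J$ and $\sigma_j \leq t \leq T$, if $w_j(t) \geq 2 \delta$, then $|v_j(t) - w_j(t)| \leq 1/L$.
\end{enumerate}
\end{Prop}

\subsection{Consecutive types}

On $A$, each class starts when the previous one has height close to one. This fixes the difference between their predicted heights at all later times.

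\begin{Prop}\label{gapprop}
On $A$, the following hold for $1 \leq j < J$.
\begin{enumerate}
\item If $\sigma_j > 0$ and $\sigma_{j-1} \leq t \leq \sigma_j \wedge T$, then $0 \leq w_{j-1}(t) \leq 1 + 5 \delta$. If also $t \geq \alpha_j$, then $w_{j-1}(t) \geq 1 - 3 \delta$.
\item If $\sigma_j \leq T$, then $\sigma_{j-1} \leq \alpha_j \leq \sigma_j$, and there is a number $r_j \in [-2\kappa, 6\delta]$ such that
\begin{equation}\label{gap}
w_j(t) - w_{j-1}(t) = t - 1 - \sigma_j + r_j \qquad \mbox{for } t \geq \sigma_j.
\end{equation}
\item If $\sigma_j + 5 \kappa \leq t \leq T$ and $w_j(t) \geq 2 \delta$, then $|\log X_j(t) - L w_j(t)| \leq 2$.
\end{enumerate}
\end{Prop}

\subsection{The newest type and the mean}

Define
$$n(t) = \max\{j < J: \sigma_j \leq t\}, \qquad f(t) = 1 + \int_0^t q(u) \, du \qquad (t \geq 0),$$
and set $n(t) = f(t) = 0$ for $t < 0$. Call type $j$ \emph{common} at time $t$ if $X_j(t) \geq N/a^3$. Since $J + 1 \leq a^3$, there is always a common type.

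\begin{Prop}\label{meanprop}
On $A$, the following hold for $0 \leq t \leq T$.
\begin{enumerate}
\item We have $\sigma_{J-1} > T$, and type $J$ does not appear by time $T$.
\item If type $j$ is common at time $t$, then $w_j(t) \geq k - 2 \delta$ and $n(t - 1 - 9 \delta) \leq j \leq n(t - 1 + 9 \delta)$.
\item We have $n(t) = k f(t) + o(k)$. Also, $M(t) = k f(t-1) + o(k)$ uniformly on each fixed compact subset of $[0,T] \setminus \{1\}$.
\item We have $g_{n(t)}(u) \geq k/2$ whenever $0 \leq u \leq (t + 1/4) \wedge T$.
\end{enumerate}
\end{Prop}

After constructing the martingales in section \ref{martsec}, we prove these propositions in order in sections \ref{probsec}--\ref{meansec}. The theorems are deduced in section \ref{finalsec}.

\section{Martingales from Poisson weights}\label{martsec}

Write $\phi_l = 1 + s(l - M)$, so that $\sum_l \phi_l X_l = N$. An individual of type $i$ is replaced by one of type $l$ at rate $a X_i X_l \phi_l/N$, and for $i < J$ a mutation from type $i$ occurs at rate $a \mu X_i$. Consequently a linear function $\sum_i c_i X_i$ has drift
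\begin{equation}\label{drift}
a s \sum_i c_i (i - M) X_i + a \mu \sum_{i < J} (c_{i+1} - c_i) X_i,
\end{equation}
and the predictable quadratic variation of its martingale part grows at rate
\begin{equation}\label{qv}
\frac{a}{N} \sum_{i,l} X_i X_l \phi_l (c_l - c_i)^2 + a \mu \sum_{i < J} (c_{i+1} - c_i)^2 X_i.
\end{equation}

\begin{Lemma}\label{martlem}
For $0 \leq j < J$, the process
$$Z_j(t) = V_j(t) \exp \bigg( -L \int_0^t g_j(u) \, du \bigg)$$
is a nonnegative martingale, and $d \langle Z_j \rangle(t) \leq 4a V_j(t) \exp(-2L \int_0^t g_j(u) \, du) \, dt$.
\end{Lemma}

\begin{proof}
Take $c_i = \rho^{j-i}/(j-i)!$ for $i \leq j$, and $c_i = 0$ for $i > j$. Then $\mu c_{i+1} = s(j-i) c_i$ for every $i$, so \eqref{drift} equals
$$as \sum_i c_i X_i \big( (i - M) + (j - i) - \rho \big) = L g_j V_j.$$
Since $(c - c')^2 \leq c + c'$ for $c, c' \in [0,1]$, the expression \eqref{qv} is at most
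$$a \sum_i c_i X_i \big( \phi_i + 1 + s(j-i) + \mu \big) \leq 4a V_j.$$
Both claims follow by integration by parts. There is no issue of integrability, because the chain is finite and $Z_j$ is bounded on bounded time intervals.
\end{proof}

\section{Proof of Proposition \ref{probprop}}\label{probsec}

\emph{Part 1.} Before time $\alpha_j$ we have $X_{j-1} \leq V_{j-1} < a^{-3} s/\mu$. The expected number of mutations from type $j-1$ to type $j$ during $[0, \alpha_j \wedge T]$ is therefore at most $a \mu T \cdot a^{-3} s/\mu \leq T/a^2$. Without such a mutation, no type $j$ or higher can be present. So part 1 fails with probability at most $JT/a^2 \rightarrow 0$.

\medskip
\noindent \emph{Part 2.} Let $\beta$ be $\sigma_j$ or $\alpha_j$, and condition on the process up to time $\beta \leq T$. We have $Z_j(\beta) > 0$, by \eqref{basic} in the case of $\alpha_j$. By the maximal inequality for nonnegative martingales, the probability that $Z_j$ later exceeds $k^2 Z_j(\beta)$ is at most $k^{-2}$. Taking logarithms, we see that part 2 fails with probability at most $2J/k^2 \rightarrow 0$.

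\medskip
\noindent \emph{Part 3.} Condition on the process up to time $\sigma_j \leq T$, and let $\omega_j = T \wedge \inf\{t \geq \sigma_j: w_j(t) \leq \delta\}$. The martingale $Y(t) = Z_j(t \wedge \omega_j)/Z_j(\sigma_j)$, $t \geq \sigma_j$, has mean one and equals $V_j e^{-L w_j}$ up to time $\omega_j$. By Lemma \ref{martlem}, until that time,
$$d \langle Y \rangle \leq 4a Y e^{-L w_j} \, dt \leq 4 a^{-2} Y \, dt.$$
Thus $Y(T)$ has variance at most $4T/a^2$, and Doob's inequality shows that $\sup |Y - 1| \leq 1/2$ except with probability $16T/a^2$. Summing over $j$, we find that with probability tending to one,
\begin{equation}\label{track}
|v_j(t) - w_j(t)| \leq 1/L \qquad \mbox{whenever } 0 \leq j < J \mbox{ and } \sigma_j \leq t \leq \omega_j.
\end{equation}

It remains to show that $w_j$ cannot return to $2\delta$ after falling to $\delta$. The reason is that $M$ is almost nondecreasing. Taking $c_i = i/N$ in \eqref{drift} shows that the drift of $M$ is at least $(L/N) \sum_i (i - M)^2 X_i \geq 0$. The jumps of $M$ have size at most $J/N$ and occur at rate at most $2aN$, so its martingale part has variance at most $2Ta^3/N$ at time $T$. By Doob's inequality, that martingale stays in $[-\rho/2, \rho/2]$ up to time $T$, except with probability $8Ta^3/(N\rho^2) = 8T e^{(\delta + 2 - k)L} \rightarrow 0$. So with probability tending to one,
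\begin{equation}\label{mono}
M(t) \geq M(u) - \rho \qquad \mbox{for } 0 \leq u \leq t \leq T.
\end{equation}
Suppose \eqref{mono} holds and $\omega_j < T$. Then $w_j$ has fallen from at least $2\delta$ to $\delta$, so $g_j$ was negative at some time before $\omega_j$. Hence $g_j \leq \rho$ on $[\omega_j, T]$, and on this interval $w_j \leq \delta + \rho T < 2\delta$. Part 3 now follows from \eqref{track}. \qed

\section{Proof of Proposition \ref{gapprop}}

\emph{Part 1.} For $t \leq \sigma_j$, equations \eqref{basic} and \eqref{over} give $v_{j-1}(t) \leq v_j(t) + 1 + (\log j)/L \leq 1 + 4 \delta$. The upper bound on $w_{j-1}(t)$ follows from part 3 of Proposition \ref{probprop}, since it is trivial when $w_{j-1}(t) < 2\delta$.

Before time $\sigma_j \wedge T$ there are fewer than $a^6$ individuals of type $j$. There are none of higher type, because $\sigma_j \leq \alpha_{j+1}$. During this period, therefore, $M \leq j - 1 + a^6/N \leq j - 1 + \rho$, which means $g_{j-1} \geq -2\rho$. So $w_{j-1}$ decreases by at most $2 \rho T \leq \delta$ over any subinterval of $[\sigma_{j-1}, \sigma_j \wedge T]$. The two lower bounds follow, because $w_{j-1}(\sigma_{j-1}) \geq 2 \delta$ and because part 2 of Proposition \ref{probprop} gives $w_{j-1}(\alpha_j) \geq 1 - \delta - 2\kappa \geq 1 - 2 \delta$ when $\alpha_j \leq T$.

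\medskip
\noindent \emph{Part 2.} If $t < \alpha_j$ and $t \leq T$, then $X_j(t) = 0$, so \eqref{basic} gives $V_j(t) \leq \rho V_{j-1}(t) < 1$. Hence $\alpha_j \leq \sigma_j$. Since $g_j - g_{j-1} = 1$, equation \eqref{gap} holds with
$$r_j = v_j(\sigma_j) - w_{j-1}(\sigma_j) + 1.$$
If $\sigma_j = 0$, then $V_j(0) = N\rho^j/j!$ gives $r_j = -(\log j)/L \in [-2\kappa, 0]$. If $\sigma_j > 0$, then $r_j \leq 6 \delta$ by \eqref{over} and part 1. In this case we also have, by part 3 of Proposition \ref{probprop} and \eqref{basic},
$$w_{j-1}(\sigma_j) \leq v_{j-1}(\sigma_j) + \frac{1}{L} \leq v_j(\sigma_j) + 1 + \frac{1 + \log J}{L},$$
so $r_j \geq -2\kappa$.

\medskip
\noindent \emph{Part 3.} By parts 2 and 3 of Proposition \ref{probprop} and \eqref{gap},
$$v_{j-1}(t) - v_j(t) - 1 \leq -(t - \sigma_j) - r_j + 2 \kappa + 1/L \leq -\kappa + 1/L.$$
Thus $\rho V_{j-1}(t)/V_j(t) \leq e/k \leq 1/2$, and \eqref{basic} yields $V_j(t)/2 \leq X_j(t) \leq V_j(t)$. Since $|\log V_j(t) - L w_j(t)| \leq 1$, the claim follows. \qed

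\section{Proof of Proposition \ref{meanprop}}\label{meansec}

We first record the properties of the limit functions.

\begin{Lemma}\label{qlem}
Equation \eqref{qdef} has a unique bounded solution. It satisfies $1 \leq q \leq e$, is Lipschitz with constant $e$ on each of $[0,1)$ and $[1, \infty)$, and tends to $2$ at infinity. For $t \geq 0$ and $0 \leq x \leq 1$,
\begin{equation}\label{fprops}
q(t) = f(t) - f(t-1), \qquad m(t) = f(t-1), \qquad f(t) - f(t-x) \geq x.
\end{equation}
\end{Lemma}

\begin{proof}
We use the renewal theorem \cite[Section XI.1]{feller}: if $h$ is a probability density on $[0, \infty)$ with finite mean $\nu$ and $z$ is directly Riemann integrable, then $q = z + h * q$ has a unique locally bounded solution, which tends to $\nu^{-1} \int_0^\infty z$. Equation \eqref{qdef} is the case in which $h$ and $z$ are both the indicator of $[0,1)$, so the limit is $2$.

The solution is continuous on $[1, \infty)$, and $q(1) = e - 1$. There cannot be a first time after $1$ at which it equals $1$ or $e$, since its value would then be an average of numbers in $(1, e)$. So $1 \leq q \leq e$. The Lipschitz bound and \eqref{fprops} now follow from the definitions, using $f(0) = 1$ when $t - x < 0$.
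\end{proof}

\noindent \emph{Part 1.} We have $v_j(0) = k - j - (\log j!)/L$ and $0 \leq \log j! \leq J \delta L$, so $n(0) = k + o(k)$. Let $t \leq T \wedge \sigma_{J-1}$. Split $[0,t]$ at the times $\sigma_j$, which are ordered by part 2 of Proposition \ref{gapprop}. Since $w_{j-1}(\sigma_j) - w_j(\sigma_j) = 1 - r_j$, we get
$$\int_0^t g_{n(u)}(u) \, du = w_{n(t)}(t) - w_{n(0)}(0) + \sum_{j = n(0)+1}^{n(t)} (1 - r_j).$$
Both $w_{n(t)}(t)$ and $w_{n(0)}(0)$ lie in $[0,2]$, by part 1 of Proposition \ref{gapprop}, or by \eqref{over} when $t = \sigma_{J-1}$. The sum is $n(t) - n(0) + O(J \delta)$. Therefore
\begin{equation}\label{inteq}
n(t) = k + \int_0^t \big( n(u) - M(u) \big) \, du + o(k).
\end{equation}
As $M \geq 0$, Gronwall's inequality gives $n(t) \leq (k + o(k)) e^T < J - 1$. It follows that $\sigma_{J-1} > T$, so \eqref{inteq} holds on all of $[0,T]$. Also $\alpha_J \geq \sigma_{J-1} > T$, so type $J$ does not appear by time $T$.

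\medskip
\noindent \emph{Part 2.} Let $j$ be common at time $t$. Then $v_j(t) \geq k - \delta$, so $\sigma_j \leq t$ and $w_j(t) \geq k - \delta - 2\kappa \geq k - 2\delta$. On the other hand, $V_i \leq N$ and part 3 of Proposition \ref{probprop} give $w_i(t) \leq k + \delta$ for all $i \leq n(t)$. Now compare type $j$ with its two neighbors using \eqref{gap}.

If $j \geq 1$, then $t - 1 - \sigma_j + r_j \geq -3\delta$, so $\sigma_j \leq t - 1 + 9 \delta$. If $\sigma_{j+1} \leq t$, then $t - 1 - \sigma_{j+1} + r_{j+1} \leq 3\delta$, so $\sigma_{j+1} > t - 1 - 9 \delta$; this last inequality is trivial if $\sigma_{j+1} > t$. These are the asserted bounds on $j$.

\medskip
\noindent \emph{Part 3.} The types that are not common account for at most $JN/a^3$ individuals, and $J^2/a^3 \leq 1$. Hence part 2 implies
\begin{equation}\label{sandwich}
n(t - 1 - 9 \delta) - 1 \leq M(t) \leq n(t - 1 + 9 \delta) + 1.
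\end{equation}
Since $0 \leq n \leq J$, integrating gives $\int_0^t M(u) \, du = \int_0^t n(u-1) \, du + O(1 + J\delta)$. Substituting into \eqref{inteq}, we obtain
$$\frac{n(t)}{k} = 1 + \int_{t-1}^t \frac{n(u)}{k} \, du + o(1).$$
By \eqref{fprops}, the function $f$ satisfies this equation with no error term. Both functions vanish on $(-\infty, 0)$, so Gronwall's inequality gives $\sup_{t \leq T} |n(t)/k - f(t)| = o(1)$. The statement about $M$ follows from \eqref{sandwich}, because $f$ is continuous except at $0$.

\medskip
\noindent \emph{Part 4.} For such $u$, equation \eqref{sandwich} gives $M(u) \leq n(t - 2/3) + 1$. By part 3 and \eqref{fprops}, we have $n(t) - n(t - 2/3) \geq 2k/3 - o(k)$. Thus $g_{n(t)}(u) \geq k/2$. \qed

\section{Proof of Theorems \ref{Qthm}, \ref{Mthm}, and \ref{gaussthm}}\label{finalsec}

We work on $A$ throughout. By part 1 of Proposition \ref{meanprop}, the modified chain agrees there with the original process up to time $T$.

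\subsection{The lead and the speed of evolution}

\begin{proof}[Proof of Theorems \ref{Qthm} and \ref{Mthm}]
Choose $T > 1$ with $S \subset [0,T]$. Theorem \ref{Mthm} is part 3 of Proposition \ref{meanprop}, since $m(t) = f(t-1)$.

For Theorem \ref{Qthm}, let $5 \kappa \leq t \leq T$. We claim that
\begin{equation}\label{top}
n(t - 5\kappa) \leq \max\{j: X_j(t) > 0\} \leq n(t) + 1.
\end{equation}
The upper bound follows from part 1 of Proposition \ref{probprop}, because $\alpha_{n(t)+2} \geq \sigma_{n(t)+1} > t$. For the lower bound, take $j = n(t - 5\kappa)$. By part 4 of Proposition \ref{meanprop}, we have $g_j > 0$ on $[0,t]$, so $w_j(t) \geq 2\delta$. Part 3 of Proposition \ref{gapprop} then gives $X_j(t) > 0$.

From \eqref{top} and part 3 of Proposition \ref{meanprop}, we get $Q(t)/k = f(t) - f(t-1) + o(1)$ uniformly on $S$. Lemma \ref{qlem} completes the proof.
\end{proof}

\subsection{The shape of the fitness distribution}\label{gausssec}

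We now assume A2 as well, which says that $\kappa = o(1/k)$. Consequently $1/L = o(1/k)$. We need a sharper bound on $r_j$ and a comparison of $\sigma_j$ with $\tau_j$.

\begin{Lemma}\label{finelem}
If $n(0) + 2 \leq j \leq n(T)$, then $\tau_j \leq \sigma_j \leq \tau_j + o(1/k)$ and $r_j = o(1/k)$. Also,
\begin{equation}\label{step}
\int_{\sigma_{j-1}}^{\sigma_j} g_{j-1}(u) \, du = 1 + O(\delta).
\end{equation}
\end{Lemma}

\begin{proof}
Since $\sigma_{j-1} > 0$, equation \eqref{step} follows from \eqref{over} and part 1 of Proposition \ref{gapprop}. On $[\sigma_{j-1}, \sigma_j)$ we have $k/2 \leq g_{j-1} \leq J$, by part 4 of Proposition \ref{meanprop}. Moreover, $w_{j-1}$ rises by at most $8 \delta$ between $\alpha_j$ and $\sigma_j$. Hence
$$\sigma_j - \sigma_{j-1} \geq \frac{1}{2J} \geq 5 \kappa, \qquad \sigma_j - \alpha_j \leq \frac{16 \delta}{k}.$$
Because $X_j(\alpha_j) = 0$, equation \eqref{basic} and part 3 of Proposition \ref{probprop} give $v_j(\alpha_j) \leq w_{j-1}(\alpha_j) - 1 + 1/L$. Insert this into the second bound in part 2 of Proposition \ref{probprop}, with $t = \sigma_j$ and $g_j = g_{j-1} + 1$. The result is
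$$r_j \leq (\sigma_j - \alpha_j) + 2\kappa + 1/L.$$
The right-hand side is $o(1/k)$, and $r_j \geq -2\kappa$, so $r_j = o(1/k)$.

The same right-hand side is at most $2\delta/3 + o(\delta) \leq \delta$. Therefore $w_{j-1}(\sigma_j) = v_j(\sigma_j) + 1 - r_j \geq 1 + \delta$. Part 3 of Proposition \ref{gapprop}, applied to type $j-1$, now gives $\log X_{j-1}(\sigma_j) \geq L + \delta L - 2 \geq L$. Thus $\tau_j \leq \sigma_j$. Finally, $\tau_j \geq \alpha_j$ because $X_{j-1} \leq V_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gaussthm}]
The last assertion is clear from the formula for $\theta$. Take $T = t$, and write $u = t - 1$ and $d = d(t)$. The interval $I = [u - 2\theta, u + 2\theta]$ is contained in $(0,1)$ or in $(1, T)$, and Lemma \ref{qlem} gives $|q(x) - q(u)| \leq 2e\theta \leq \eta/4$ for $x \in I$.

In our time units, $j(t) = \max\{j: \tau_j \leq u\}$. Since $f(u) > 1$, we have $n(u) \geq n(0) + 2$, and Lemma \ref{finelem} gives $\tau_{n(u)} \leq u$. No type above $n(u)$ has reached size $a^6 < s/\mu$ by time $u$. Hence $j(t)$ is $n(u)$ or $n(u) + 1$. Let
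$$W = \{j \in \mathbb{Z}: |j - j(t)| \leq \theta k + 1\}.$$
By part 3 of Proposition \ref{meanprop} and \eqref{fprops}, both $n(u - 2\theta)$ and $n(u + 2\theta)$ differ from $n(u)$ by at least $2\theta k - o(k)$. So every $j \in W$ satisfies $n(u - 2\theta) + 2 \leq j \leq n(u + 2\theta)$. In particular $\sigma_j \in I$, and Lemma \ref{finelem} applies to $j$.

We next estimate the ratios of consecutive classes. Let $i$ be a common type at time $t$. By parts 2 and 3 of Proposition \ref{meanprop}, we have $w_i(t) \geq k - 2\delta$ and $i = n(u) + o(k)$, so $i \in W$. By \eqref{gap}, we have $|w_j(t) - w_{j-1}(t)| \leq 2\theta + 6\delta \leq 1$ for $j \in W$. Stepping away from $i$ shows that $w_j(t) \geq k - 2\delta - 2\theta k - 2 \geq 2\delta$ for all $j \in W$. Also $t - \sigma_j \geq 1 - 2\theta \geq 5\kappa$, so part 3 of Proposition \ref{gapprop} applies to all of these types. Combining it with \eqref{gap} and Lemma \ref{finelem} gives, for $j-1, j \in W$,
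\begin{equation}\label{ratio}
\log \frac{X_j(t)}{X_{j-1}(t)} = L(u - \sigma_j + r_j) + O(1) = L(u - \tau_j) + o(L/k).
\end{equation}

For the same $j$, part 3 of Proposition \ref{meanprop} gives $g_{j-1}(x)/k = q(x) + o(1)$ on $[\sigma_{j-1}, \sigma_j) \subset I$. By \eqref{step}, we have $k(\sigma_j - \sigma_{j-1}) = 1/\bar{q} + o(1)$, where $\bar{q}$ is the average of $q$ over this interval. Since $q \geq 1$ and $|\bar{q} - q(u)| \leq \eta/4$, Lemma \ref{finelem} yields
\begin{equation}\label{spacing}
\bigg| k(\tau_j - \tau_{j-1}) - \frac{1}{q(u)} \bigg| \leq \frac{\eta}{2}.
\end{equation}
By the definition of $d$, the time $u$ lies a fraction $1/2 + d$ of the way from $\tau_{j(t)}$ to $\tau_{j(t)+1}$. Adding up the spacings \eqref{spacing}, we get, for $j(t) + p \in W$,
\begin{equation}\label{dist}
\bigg| k \big(u - \tau_{j(t)+p}\big) - \frac{1/2 + d - p}{q(u)} \bigg| \leq \frac{\eta}{2} \, \big| 1/2 + d - p \big|.
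\end{equation}

Now let $1 \leq |\ell| \leq \theta k$; the case $\ell = 0$ is trivial. Sum \eqref{ratio} with $j = j(t) + p$ over $1 \leq p \leq \ell$ if $\ell > 0$. If $\ell < 0$, sum over $\ell + 1 \leq p \leq 0$ and change the sign. In both cases the numbers $1/2 + d - p$ contribute $-(\ell^2 - 2\ell d)/2$. There are $|\ell|$ of them, each at most $|\ell|$ in absolute value. Hence \eqref{dist} gives
$$\bigg| \log \frac{X_{j(t)+\ell}(t)}{X_{j(t)}(t)} + \frac{L}{k} \cdot \frac{\ell^2 - 2\ell d}{2q(u)} \bigg| \leq \frac{L}{k} \bigg( \frac{\eta \ell^2}{2} + |\ell| \, o(1) \bigg) \leq \frac{\eta \ell^2 L}{k},$$
simultaneously for all such $\ell$. Since $L/k = L^2/\log N$, this is \eqref{gauss}.
\end{proof}

\end{document}
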